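\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{A short proof of the complex Banach conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that a complex normed space of dimension $n+1\ge 3$ whose hyperplanes are all linearly isometric is a Hilbert space. A mod~2 degree argument shows that any unit vector of a hyperplane can be sent to any unit vector of the space by an isometric embedding of that hyperplane. It follows that the squared norm is $C^2$ away from the origin and that the complex bilinear part of its Hessian has constant rank. A Chern class computation shows that this rank is zero.
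\end{abstract}

\maketitle

\section{Introduction}

Unless stated otherwise, subspaces, dimensions and linear maps are complex. Hyperplanes pass through the origin.

\begin{theorem}
Let $n\ge 2$, and let $V$ be a complex normed space of dimension $n+1$ whose hyperplanes are all linearly isometric. Then the norm of $V$ comes from a Hermitian inner product.
\end{theorem}

The unit balls of norms on $\C^{n+1}$ are exactly the convex bodies invariant under scalars of modulus one. So the theorem says that \emph{a complex symmetric convex body in $\C^{n+1}$ whose hyperplane sections are all complex linearly equivalent is a complex ellipsoid}. For $n\equiv1\pmod 4$, $n\ge5$, this is the main theorem of Bracho and Montejano \cite[Theorem~1.1]{BM}.

The theorem also gives the complex case of Banach's conjecture \cite{Ba}: if $2\le n<\dim X\le\infty$ and all $n$-dimensional subspaces of a complex Banach space $X$ are linearly isometric, then $X$ is a Hilbert space. Indeed, any two vectors lie in an $(n+1)$-dimensional subspace, so they satisfy the parallelogram law.

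\subsection*{Previous proofs}
Gromov \cite{Gr} proved the theorem for even $n$. Bracho and Montejano \cite{BM}, following the approach of \cite{BHJM} to the real problem, proved it for $n\equiv 1\pmod 4$. They use theorems of Atiyah--Todd, Adams--Walker, Leonard and \v{C}adek--Crabb on structure groups over spheres, the classification and representations of simple Lie groups, and a study of complex bodies of revolution.

In 2026 Lu and Yang \cite{LY} completed the solution of the real conjecture. Acuaviva and Kania \cite{AK}, and Dai, Deng, Shi, Wu and Yang \cite{D+}, adapted their method to prove the theorem above for all $n$. These are the simplest earlier proofs that we know. They have four stages.
\begin{enumerate}
\item Moment tensors are used to give a Lipschitz atlas to the principal bundle of isometries from a model space onto the hyperplanes.
\item The structure group is reduced to its identity component. By Serre's theorem that the even homotopy groups of a compact Lie group are finite, the bundle becomes trivial after a pullback of nonzero degree.
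\item A continuous section of the pullback is regularized to a Lipschitz section.
\item The signed degree formula for Lipschitz maps shows that two powers of the norm are polynomials, and unique factorization finishes the proof.
\end{enumerate}

\subsection*{What is new}
The statement is known, and our contribution is a shorter proof. Its main new ingredient is the transitivity property in Lemma~\ref{move}, which reduces the problem to the rank of one symmetric matrix.

The proof uses none of the four stages above. It needs no homotopy groups, no structure theory of Lie groups, and no regularity of the bundle beyond continuity. In their place it uses Alexandrov's theorem on convex functions, at a single point, and the basic formal properties of Chern classes. Section~\ref{proof} is the whole proof for all $n\ge3$, and so for the whole range of \cite{BM}. Gromov's case $n=2$ is added in Section~\ref{remarks}. We do not recover the real theorem of \cite{LY}, or the extensions in \cite{AK} to star bodies, real-linear equivalences and quaternions.

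Several ideas are borrowed. The bundle in Lemma~\ref{move} goes back to Gromov \cite{Gr}. The homotopy between the normal vector and an evaluation map is used by Lu and Yang \cite{LY}. It is folklore that a bundle projection from a closed manifold cannot be deformed to miss a point. Factoring the Chern polynomial, as in Lemma~\ref{chern}, is a classical way to study splittings of bundles over projective space; compare \cite{GHS}.

\subsection*{Textbook facts used}
\begin{itemize}
\item[(A)] If a compact Lie group $G$ acts freely on a compact Hausdorff space $P$, then $P\to P/G$ is a fibre bundle with fibre $G$ (Gleason; see \cite[II.5.8]{Br}, or Section~\ref{remarks} for a direct proof in our case). Fibre bundles have the homotopy lifting property for compact Hausdorff spaces \cite[\S11]{St}.

\item[(B)] A self-map of a closed topological manifold that is homotopic to the identity is onto. Indeed, it has mod~2 degree one on each component \cite[\S3.3]{Ha}.

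\item[(C)] A convex function on $\R^m$ has a second-order Taylor expansion at almost every point (Alexandrov; see \cite[\S6.4]{EG}).

\item[(D)] Let $L$ be the tautological line bundle on $\CP^n$ and let $a=c_1(L)$. Then $H^*(\CP^n;\Z)=\Z[a]/(a^{n+1})$. Total Chern classes satisfy $c(W\oplus W')=c(W)c(W')$. If $W$ has rank $r$ and $M$ is a line bundle, then $c_1(W^*\otimes M)=r\,c_1(M)-c_1(W)$. See \cite[\S4]{Hi}.
\end{itemize}

\section{The proof for $n\ge3$}\label{proof}

Let $V$ be as in the theorem, with norm $\|\cdot\|$, and put $N(x)=\|x\|^2$. A \emph{unit vector} is a vector with $\|x\|=1$. Identify $V$ with $\C^{n+1}$. The symbols $|\cdot|$ and $\perp$ refer to the standard Hermitian product, and $S=\{u\in V:|u|=1\}$.

\subsection*{Step 1. Moving one unit vector to another}

\begin{lemma}\label{move}
Let $H\subset V$ be a hyperplane, and let $x\in H$ and $y\in V$ be unit vectors. Then there is a linear isometric embedding $A\colon H\to V$ with $Ax=y$.
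\end{lemma}

\begin{proof}
Consider the compact set
\[
P=\{(u,A)\in S\times\Hom(H,V):\ \|Az\|=\|z\|\text{ and }Az\perp u\text{ for all }z\in H\},
\]
and the map $\pi\colon P\to S$, $\pi(u,A)=u$. By hypothesis $\pi$ is onto. The linear isometries of $H$ form a compact Lie group $G$. It acts freely on $P$ by $(u,A)g=(u,Ag)$, and its orbits are the fibres of $\pi$. So $P/G\to S$ is a continuous bijection, and by compactness a homeomorphism. By (A), $\pi$ is a fibre bundle with fibre $G$. In particular, $P$ is a closed topological manifold.

Define $\varphi\colon P\to S$ by $\varphi(u,A)=Ax/|Ax|$. Since $Ax\perp u$, the maps
\[
(\cos t)\,\pi+(\sin t)\,\varphi
\]
take values in $S$, and as $t$ runs from $0$ to a right angle they deform $\pi$ into $\varphi$. Lift this homotopy to $P$, starting from the identity map. We obtain $h\colon P\to P$, homotopic to the identity, with $\varphi=\pi\circ h$. By (B), $h$ is onto, so $\varphi$ is onto.

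Choose $(u,A)\in P$ with $\varphi(u,A)=y/|y|$. Then $Ax$ is a positive multiple of $y$. Both are unit vectors, so $Ax=y$.
\end{proof}

\subsection*{Step 2. Smoothness}

\begin{lemma}\label{smooth}
$N$ is of class $C^2$ on $V\setminus\{0\}$.
\end{lemma}

\begin{proof}
For $t>0$ put
\[
D_t(x,z)=\frac{N(x+tz)+N(x-tz)-2N(x)}{t^2}.
\]
By (C) and homogeneity, the convex function $N$ has a second-order Taylor expansion at some unit vector $y$. So $D_t(y,z)$ converges as $t\to0$, uniformly over unit vectors $z$.

Any two unit vectors $x,z$ lie in a hyperplane. Lemma~\ref{move} gives an isometric embedding $A$ of it with $Ax=y$. Then $Az$ is a unit vector, and
\[
D_t(x,z)=D_t(y,Az)\qquad\text{for all }t>0.
\]
Hence $D_t(x,z)$ converges uniformly over all pairs of unit vectors. Also $D_t(\rho x,z)=D_{t/\rho}(x,z)$ for $\rho>0$. So for each unit vector $z$, the functions $D_t(\cdot,z)$ converge locally uniformly on $V\setminus\{0\}$, and their limit is continuous.

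As distributions, these functions converge to the second derivative of $N$ in the real direction $z$. By polarization, all second distributional derivatives of $N$ are therefore continuous on $V\setminus\{0\}$. This implies that $N$ is $C^2$ there: its mollifications converge locally uniformly with their second derivatives, and hence, by Taylor's formula, with their first derivatives.
\end{proof}

\subsection*{Step 3. A bilinear form of constant rank}

For a complex variable $s$, we write $\partial/\partial s=\frac12(\partial/\partial\operatorname{Re}s-i\,\partial/\partial\operatorname{Im}s)$ as usual, and we abbreviate $\partial_j=\partial/\partial x_j$. For $x\ne0$ define a symmetric complex bilinear form on $V$ by
\begin{equation}\label{def}
b_x(z,w)=\sum_{j,k}\partial_j\partial_kN(x)\,z_jw_k
=\frac{\partial^2}{\partial s\,\partial t}\Big|_{s=t=0}N(x+sz+tw),
\end{equation}
where $s,t$ are complex. Applying $\partial_j$ to $N(\lambda x)=\lambda\bar\lambda N(x)$, for $\lambda\in\C\setminus\{0\}$, gives
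\begin{equation}\label{grad}
(\partial_jN)(\lambda x)=\bar\lambda\,\partial_jN(x).
\end{equation}
Applying $\partial/\partial\lambda$ at $\lambda=1$ to \eqref{grad}, and applying $\partial_k$ to \eqref{grad}, we get respectively
\begin{equation}\label{hom}
b_x(x,\cdot)=0,\qquad b_{\lambda x}=(\bar\lambda/\lambda)\,b_x .
\end{equation}

\begin{lemma}\label{rank}
If $n\ge3$, the rank of $b_x$ does not depend on $x\neq 0$.
\end{lemma}

\begin{proof}
By \eqref{hom} it suffices to consider unit vectors. Let $R(x)$ be the set of ranks of the restrictions of $b_x$ to the hyperplanes $H$ containing $x$. If $A\colon H\to V$ is a linear isometric embedding, the last expression in \eqref{def} shows that $b_{Ax}(Az,Aw)=b_x(z,w)$ for $z,w\in H$. So Lemma~\ref{move} gives $R(x)\subset R(y)$ for all unit vectors $x,y$. Thus $R(x)$ does not depend on $x$, and it remains to show that $R(x)$ determines the rank $r$ of $b_x$.

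By \eqref{hom}, $b_x$ descends to $V/\C x\cong\C^n$, where in suitable coordinates it is $z_1w_1+\dots+z_rw_r$. Restricting to a hyperplane of $\C^n$ deletes one row and one column of the matrix of the form in some basis. So the restriction has rank at most $\min(r,n-1)$ and at least $\max(r-2,0)$. The upper bound is attained on $\{z_n=0\}$. The lower bound is attained on $\{z_1=iz_2\}$ if $r\ge2$, and on $\{z_1=0\}$ if $r\le1$. Hence
\[
\min R(x)=\max(r-2,0),\qquad \max R(x)=\min(r,n-1).
\]
If $\min R(x)>0$, then $r=\min R(x)+2$. Otherwise $r\le2\le n-1$, and $r=\max R(x)$.
\end{proof}

\subsection*{Step 4. The rank is zero}

Regard $L$ and $L^\perp$ as subbundles of the trivial bundle $\CP^n\times V$.

\begin{lemma}\label{chern}
Let $W$ be a continuous complex subbundle of $L^\perp$ of rank $r\ge1$, and write $c_1(W)=ka$ with $k\in\Z$. Then $k=\zeta_1+\dots+\zeta_r$, where $\zeta_j^{n+1}=1$ and $\zeta_j\ne1$. In particular, $k<r$.
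\end{lemma}

\begin{proof}
Write $L^\perp=W\oplus W'$. Then $c(W)=p(a)$ and $c(W')=q(a)$ for integer polynomials $p,q$ with constant term $1$, of degrees at most $r$ and $n-r$. Since $L\oplus W\oplus W'$ is trivial, (D) shows that $(1+t)p(t)q(t)\equiv1$ modulo $t^{n+1}$. This polynomial has degree at most $n+1$ and vanishes at $t=-1$. Therefore
\[
(1+t)\,p(t)\,q(t)=1-(-t)^{n+1}=\prod_{\zeta^{n+1}=1}(1+\zeta t).
\]
So $p$ is a product of exactly $r$ factors $1+\zeta_jt$ with $\zeta_j\neq 1$. Its coefficient of $t$ is $k=\sum\zeta_j=\sum\operatorname{Re}\zeta_j<r$.
\end{proof}

\begin{proof}[Proof of the theorem for $n\ge3$]
Let $r$ be the common rank of the forms $b_x$. By \eqref{hom}, $\ker b_x$ contains $x$ and depends only on $[x]\in\CP^n$. Since $b_x$ is continuous in $x$ and has constant rank, the spaces $(\ker b_x)^\perp$ form a subbundle $W\subset L^\perp$ of rank $r$. The form $b_x$ is nondegenerate on $W_{[x]}$. By \eqref{hom}, the expression
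\[
b_x(z,w)\,\frac{x\otimes x}{|x|^2}
\]
is unchanged when $x$ is replaced by $\lambda x$. So it defines a nondegenerate bilinear pairing on $W$ with values in $L\otimes L$, and $W\cong W^*\otimes L\otimes L$. By (D), $c_1(W)=2ra-c_1(W)$, that is, $c_1(W)=ra$. Lemma~\ref{chern} forces $r=0$.

Thus $\partial_k\partial_jN=0$ for all $j,k$. This says that the $C^1$ functions $g_j=\overline{\partial_jN}$ are holomorphic on $V\setminus\{0\}$. By \eqref{grad}, $g_j(\lambda x)=\lambda g_j(x)$. The derivatives $\partial_kg_j$ are therefore holomorphic functions on $\CP^n$, hence constant, and so each $g_j$ is linear. Finally, applying $\partial/\partial\lambda$ at $\lambda=1$ to $N(\lambda x)=\lambda\bar\lambda N(x)$ gives
\[
\|x\|^2=\sum_jx_j\,\partial_jN(x)=\sum_jx_j\,\overline{g_j(x)}.
\]
The sesquilinear form $\sum_j x_j\overline{g_j(y)}$ is thus real and positive for $x=y\ne0$. So it is a Hermitian inner product, and it induces the norm.
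\end{proof}

\section{Two complements}\label{remarks}

Neither of these is needed for the proof above.

\subsection*{Local triviality without Gleason's theorem}
In Lemma~\ref{move}, $G$ acts linearly on $\Hom(H,V)$, so it preserves some Euclidean metric there. Fix $(u_0,A_0)\in P$. The orbit $A_0G$ is a compact smooth submanifold diffeomorphic to $G$. On a thin tube $U$ around it, the nearest-point projection is continuous and equivariant. Write this projection as $A\mapsto A_0\gamma(A)$, so that $\gamma(Ag)=\gamma(A)g$. On the invariant open set $\{(u,A)\in P:A\in U\}$, the map $(u,A)\mapsto(u,A\gamma(A)^{-1})$ is constant on orbits. It therefore induces a continuous section $\sigma$ of $\pi$ near $u_0$. Then $(u,g)\mapsto\sigma(u)g$ is a local trivialization, with inverse $(u,A)\mapsto(u,\gamma(A))$.

\subsection*{The case $n=2$}
Let $H$, $G$ and $P$ be as in Lemma~\ref{move}. The group $G$ preserves some Hermitian product on $H$, so it acts on the $2$-sphere of lines in $H$ through a closed subgroup of $SO(3)$.

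Suppose this subgroup is proper. Then it is finite or preserves an axis, so it has a finite orbit $\mathcal O$. The pairs $([u],A\ell)$, with $(u,A)\in P$ and $\ell\in\mathcal O$, form a finite covering space of $\CP^2$, because $P$ is locally trivial. Since $\CP^2$ is simply connected, this covering has a section, which is a line subbundle of $L^\perp$. By Lemma~\ref{chern}, a cube root of unity other than $1$ is then an integer, which is absurd.

So $G$ is transitive on the lines of $H$. It contains the scalars of modulus one, so it is transitive on the unit vectors of $H$. The norm of $H$ is therefore a multiple of the invariant Hermitian norm. Any two vectors of $V$ lie in some such $H$, so $V$ satisfies the parallelogram law. \qed

\end{document}
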